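\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[A short proof of Thomsen's theorem]{A short proof of Thomsen's
theorem on crossed products of AH-algebras by endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Crossed products by endomorphisms have been a source of purely infinite
$C^*$-algebras since the work of Cuntz, \cite{C}. Here a simple
$C^*$-algebra is called purely infinite if an infinite projection can be
found in each hereditary $C^*$-subalgebra other than $0$. R\o rdam
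obtained general results of this kind in \cite{R1} and \cite{R2}, with a
simple algebra as the starting point. Motivated by the $C^*$-algebras of
local homeomorphisms, Thomsen showed in \cite{Th} that for AH-algebras it
is enough to require simplicity of the crossed product. This note gives a
short and elementary proof of his theorem.

\begin{thm}[Thomsen]\label{main}
Let $\beta$ be an injective endomorphism of a unital AH-algebra $A$ with
slow dimension growth. Suppose that
\begin{enumerate}
\item[i)] $\overline{A\beta(1)A} = A$, and
\item[ii)] $\omega\circ\beta \neq \omega$ for every trace state $\omega$
of $A$.
\end{enumerate}
Then $A\times_\beta\mathbb N$ is purely infinite whenever it is simple.
\end{thm}

As in \cite{Th}, the crossed product is that of Stacey, \cite{St}. It
contains $A$ as a unital subalgebra, it is generated by $A$ and an
isometry $v$ satisfying $vav^* = \beta(a)$, and it is universal for these
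relations. The range of $\beta$ need not be hereditary.

Carlsen and Thomsen applied the theorem to locally injective surjections
in \cite{CT}. For local homeomorphisms this application has recently been
recovered with groupoid methods by Geffen, Hua and Kranz, \cite{GHK}.
Other criteria for pure infiniteness which allow a non-simple coefficient
algebra appear in \cite{OrP}, where the Connes spectrum is used, and in
\cite{ACHMT}, where conditions are imposed on a dynamical Cuntz semigroup.
For Theorem \ref{main} itself the only earlier proof we know of is the
original one.

That proof follows \cite{R2} and takes place in a crossed product by
$\mathbb Z$, obtained by dilating $\beta$. It has three parts. Full
projections are shown to be infinite by an argument in $K_0$, based on
results of Blackadar--R\o rdam and Goodearl--Handelman. They are moved into
hereditary subalgebras by means of tracial almost divisibility and a
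comparison theorem of Toms, \cite{T}. Finally, the Olesen--Pedersen theory
of the Connes spectrum and proper outerness, \cite{OP1}, \cite{OP2}, is
used to reach arbitrary positive elements of the crossed product.

We work directly with $A$ and $v$. The starting point is that, by ii), the
traces of the projections $\beta^n(1)$ tend uniformly to zero. These
projections are all equivalent to $1$ in the crossed product, and this
makes the $K$-theory unnecessary. The same fact prevents a non-zero
positive element $g$ from being Cuntz subequivalent to $\beta^k(g)$ in $A$
when $k\geq 1$, and a few lines of functional calculus then replace the
Olesen--Pedersen theory. As for divisibility, multiples of one projection
of rank one will do. The comparison we need is proved by general position,
so Toms' theorem is not used either.

Several ideas are taken from earlier work. Shrinking the unit by powers of
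the isometry and then comparing projections is the method used for simple
$A$ in \cite{R1}, and it goes back to \cite{C}. From \cite{Th} we take the
idea of dividing a positive element into pieces which are moved by
different powers of $\beta$, and that of using its fibrewise trace to
construct the pieces. Lemma \ref{spread} corresponds to a step in
\cite{Th}; see also the simplicity criterion of Schweizer, \cite{S}. The
conclusion of Lemma \ref{kish} is a form of Kishimoto's condition,
\cite{K}, and Lemma \ref{support} is deduced from it in the usual way,
cf.\ Lemma 2.4 of \cite{R2}.

\section{Comparison and division for AH-algebras with slow dimension
growth}

A $C^*$-algebra $B$ is called \emph{homogeneous} if
$B\simeq eC(X,M_l)e$ for a compact metric space $X$ and a nowhere
vanishing projection $e\in C(X,M_l)$. With $\Dim$ denoting covering
dimension, put
$$
r(B) = \max_{x\in X}\frac{\Dim X+1}{\Rank e(x)} .
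$$
We write $T(B)$ for the weak* compact set of trace states of a unital
$C^*$-algebra $B$. In the homogeneous case it is the closed convex hull of
the traces $\tau_x(b) = \Tr b(x)/\Rank e(x)$, $x\in X$.

\begin{defn}
A unital $C^*$-algebra $A$ is an \emph{AH-algebra with slow dimension
growth} if it has homogeneous $C^*$-subalgebras
$1\in A_1\subseteq A_2\subseteq\cdots$ with dense union and
$r(A_n)\to 0$.
\end{defn}

For positive matrices $a,b$ over a $C^*$-algebra, \emph{Cuntz
subequivalence} $a\preceq b$ means that $a$ is a limit of elements
$z^*bz$. We use only the elementary properties of this relation, cf.\
Section 2 of \cite{KR}. It is transitive, it is preserved by direct sums
and $*$-homomorphisms, and it holds when $a\leq b$. Moreover
$a\preceq a^2$, $a+b\preceq a\oplus b$, and
\begin{equation}\label{cut}
\|a-b\|<\epsilon \quad\Longrightarrow\quad (a-\epsilon)_+\preceq b .
\end{equation}
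If a positive contraction $a$ is subequivalent to a projection $p$, then
$\tau(a)\leq\tau(p)$ for all trace states $\tau$. The direct sum of $m$
copies of $a$ is denoted by $a^{\oplus m}$.

The next proposition contains all that we need to know about $A$. Note
that no bound on $\|g\|$ is claimed in b).

\begin{prop}\label{AH}
Let $A$ be a unital AH-algebra with slow dimension growth. Then
$T(A)\neq\emptyset$, and every positive contraction $h\in A$ has the
following properties.
\begin{enumerate}
\item[a)] If $q\in A$ is a projection and $\tau(q)<\tau(h)$ for all
$\tau\in T(A)$, then $q\preceq h$.
\item[b)] For all $m\geq 1$ and $\epsilon>0$ there is a positive $g\in A$
such that $g^{\oplus m}\preceq h$ and $\tau(g)\geq\tau(h)-\epsilon$ for
all $\tau\in T(A)$.
\end{enumerate}
\end{prop}

Both parts come from the following lemma. It is an easy special case of
the comparison theorem in \cite{T}, and we include a direct proof.

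\begin{lemma}\label{rank}
Let $X$ be a compact metric space with $\Dim X\leq d<\infty$. Let
$q\in C(X,M_s)$ be a projection and $a\in C(X,M_l)$ a positive element
such that
$$
\Rank q(x)+d\leq \Rank a(x), \qquad x\in X .
$$
Then $q = w^*aw$ for some $w\in C(X,M_{l\times s})$.
\end{lemma}

\begin{proof}
For a closed set $F\subseteq X$, let $G_F$ be the open set of those $w$
for which $a(x)w(x)$ is injective on the range of $q(x)$ for all $x\in F$.
If $w\in G_X$, then $c = qw^*awq$ is invertible in $qC(X,M_s)q$, and
$wc^{-1/2}$ is as required. Since a finite intersection of dense open sets
is dense, it suffices to show that every $x_0\in X$ has a closed
neighbourhood $F$ for which $G_F$ is dense.

Let $k = \Rank q(x_0)$, which we may assume is non-zero. Choose
$V\in M_{l\times(k+d)}$ such that $a(x_0)V$ is injective. On a small
closed neighbourhood $F$ of $x_0$ there are continuous matrix functions
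$L$ and $S$ with
$$
LaV = 1_{k+d},\qquad S^*S = 1_k,\qquad SS^* = q .
$$
If $LawS$ is injective at every point of $F$, then $w\in G_F$. For
$f\in C(F,M_{(k+d)\times k})$, adding a Tietze extension of $VfS^*$ to $w$
adds $f$ to $LawS$, and the extension can be taken small when $f$ is
small. It is therefore enough that the maps with injective values are
dense in $C(F,M_{(k+d)\times k})$.

By a partition of unity for a fine open cover of multiplicity at most
$d+1$, any element of this space is close to one whose range lies in a
finite union $P$ of real affine subspaces of dimension at most $d$. The
set $\Sigma$ of non-injective matrices is the union of the manifolds of
matrices of rank $j<k$, and these have real codimension
$2(k-j)(k+d-j)>d$. Hence the set of differences $\Sigma-P$ has measure
zero, and an arbitrarily small translation moves $P$ off $\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{AH}]
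Suppose that $\tau_n\in T(A_n)$ is given for infinitely many $n$, and
extend each $\tau_n$ to a state of $A$. Every weak* cluster point of the
extensions is a trace state. Thus $T(A)\neq\emptyset$. It also follows
that if a self-adjoint $c\in\bigcup_n A_n$ satisfies $\tau(c)>0$ for all
$\tau\in T(A)$, then it does so for all $\tau\in T(A_n)$ when $n$ is
large.

For each $\delta>0$ there is a positive contraction $a\in\bigcup_n A_n$
with
\begin{equation}\label{approx}
a\preceq h,\qquad \|a-h\|<\delta .
\end{equation}
Indeed, by (\ref{cut}) we can take $a = (a'-\delta/2)_+$, where
$a'\in\bigcup_n A_n$ is a positive contraction and $\|a'-h\|<\delta/2$.
Once $n$ has been chosen below, we write $A_n = eC(X,M_l)e$ and
$d = \Dim X$.

a) Replacing $q$ by an equivalent projection we may assume that
$q\in\bigcup_n A_n$. Choose $\delta>0$ with $\tau(h-q)>2\delta$ on $T(A)$,
and take $a$ as in (\ref{approx}). For large $n$ we have $a,q\in A_n$,
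$r(A_n)\leq\delta$, and $\tau(a-q)>\delta$ on $T(A_n)$. Then
$$
\Rank a(x)\geq\Tr a(x)\geq\Rank q(x)+\delta\Rank e(x)\geq\Rank q(x)+d .
$$
Lemma \ref{rank} gives $q = w^*aw$, and we may replace $w$ by
$ewe\in A_n$. Hence $q\preceq a\preceq h$.

b) Let $\delta = \min\{1,\epsilon/2\}$ and take $a$ as in (\ref{approx}).
Choose $n$ such that $a\in A_n$ and $m\,r(A_n)\leq\delta$. Then
$$
\delta\Rank e(x)\geq m(d+1)\geq m+d,\qquad x\in X .
$$
In particular Lemma \ref{rank} gives $\xi\in C(X,\mathbb C^l)$ with
$\xi^*e\xi = 1$, so that $q = e\xi\xi^*e$ is a projection in $A_n$ of
constant rank one. Define
$$
\psi(x) = \max\{0,\ \Tr a(x)-\delta\Rank e(x)\},\qquad g = \psi q .
$$
Then $\tau_x(g)\geq\tau_x(a)-\delta$ for all $x$, and consequently
$\tau(g)\geq\tau(a)-\delta\geq\tau(h)-\epsilon$ for all $\tau\in T(A)$. On
the closed set $\supp\psi$ we have $\Rank a(x)\geq\Tr a(x)\geq m+d$. By
Lemma \ref{rank} there is a continuous $w$ on this set with
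$w^*aw = q^{\oplus m}$. The function $z = \sqrt{\psi}\,ewe^{\oplus m}$,
extended by zero, is a row over $A_n$, and $z^*az = g^{\oplus m}$. Hence
$g^{\oplus m}\preceq a\preceq h$.
\end{proof}

\section{Proof of the theorem}

From now on $A$ and $\beta$ are as in Theorem \ref{main}, and
$D = A\times_\beta\mathbb N$ is simple. The projections
$p_n = \beta^n(1) = v^nv^{*n}$ decrease with $n$. As $v$ is an isometry,
$$
b\preceq v^nbv^{*n}\preceq b \quad\text{in } D
$$
for every positive $b\in D$.

An element $x = v^{*i}av^j$ with $a\in A$ will be called a \emph{monomial
of degree} $j-i$. The relations $va = \beta(a)v$ and
$v^jv^{*i} = v^{*i}p_{i+j}v^j$ show that the monomials span a dense
$*$-subalgebra of $D$, and that degrees add under multiplication. For
$n\geq i$ we have $v^nx = \beta^{n-i}(p_ia)v^{n-i+j}$. Thus a monomial $x$
of degree $k$ satisfies, for all large $n$,
\begin{equation}\label{push}
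v^nx\in Av^{n+k},\qquad\text{and}\qquad
v^nxv^{*n}\in Av^k \ \text{ if } k\geq 0 .
\end{equation}
By universality there is an action of the circle on $D$ which fixes $A$
and multiplies $v$ by scalars. Averaging over it gives a faithful
conditional expectation $E$, which fixes the monomials of degree zero and
annihilates those of other degrees.

\begin{lemma}\label{shrink}
$\lim_{n\to\infty}\max_{\tau\in T(A)}\tau(p_n) = 0$.
\end{lemma}

\begin{proof}
The maxima decrease. If their limit $c$ is positive, choose
$\tau_n\in T(A)$ with $\tau_n(p_n)\geq c$ and put
$\omega_n = \frac1n\sum_{k=0}^{n-1}\tau_n\circ\beta^k$. These are positive
traces with $c\leq\omega_n(1)\leq 1$ and
$\|\omega_n\circ\beta-\omega_n\|\leq 2/n$. A weak* cluster point is a
non-zero $\beta$-invariant positive trace, and normalising it contradicts
ii).
\end{proof}

\begin{lemma}\label{spread}
For each non-zero positive $h\in A$ there is an $m\geq 1$ such that
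$\sum_{k=0}^{m-1}\tau(\beta^k(h))>0$ for all $\tau\in T(A)$.
\end{lemma}

\begin{proof}
Let $I$ be the closed ideal of $A$ generated by the elements $\beta^k(h)$,
$k\geq 0$. Since $D$ is simple there are finitely many monomials $x_j,y_j$
with $\|1-\sum_j x_jhy_j^*\|<1$. After applying $E$ we may assume that
$x_j$ and $y_j$ have the same degree $k_j$. By (\ref{push}),
$$
v^nx_jhy_j^*v^{*n}\in A\beta^{n+k_j}(h)A\subseteq I
$$
for large $n$. The projection $p_n$ then has distance less than $1$ to
$I$, and so it lies in $I$. Applying $\beta^i$ to i) gives
$p_i\in\overline{Ap_{i+1}A}$ for all $i\geq 0$, whence $1\in I$. No trace
state can therefore vanish on all the $\beta^k(h)$, and compactness of
$T(A)$ provides $m$.
\end{proof}

The right ideals in the next two proofs are not required to be closed.

\begin{lemma}\label{kish}
Let $t\in Av^k$, where $k\geq 1$, and let $\epsilon>0$. Every non-zero
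right ideal $R$ of $A$ contains a non-zero right ideal $R'$ such that
$\|z^*tz\|\leq\epsilon\|z\|^2$ for all $z\in R'$.
\end{lemma}

\begin{proof}
In this proof $\preceq$ refers to $A$. Take a non-zero positive
contraction $g\in R$. If $g\preceq\beta^k(g)$, iteration gives
$\beta^j(g)\preceq\beta^{j+nk}(g)\leq p_{nk}$ for all $j$ and $n$. By
Lemma \ref{shrink} every trace state then vanishes on every $\beta^j(g)$,
contrary to Lemma \ref{spread}. So $g\not\preceq\beta^k(g)$, and hence
there is an $\eta>0$ such that
$$
g_0 = (g-\eta)_+\not\preceq\beta^k(g) .
$$
Note that $g_0\in gA\subseteq R$. The element $f = \min\{1,g/\eta\}$
satisfies $fg_0 = g_0$ and $f^2\leq g/\eta$. Write $t = av^k$ and put
$$
y = tf^2t^* = a\beta^k(f^2)a^*\in A,\qquad s = g_0(\epsilon^2-y)g_0 .
$$
We cannot have $s\leq 0$, since this would give
$g_0\preceq\epsilon^2g_0^2\leq g_0yg_0\preceq\beta^k(g)$. For
$x = g_0s_+$ the element
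$$
x^*(\epsilon^2-y)x = s_+^3
$$
is therefore positive and non-zero. Let $R' = xA$, a non-zero right ideal
contained in $R$. Every $z\in R'$ satisfies $fz = z$ and
$z^*yz\leq\epsilon^2z^*z$, so that
$$
\|z^*tz\| = \|z^*tfz\|\leq\|z^*tf\|\,\|z\|
= \|z^*yz\|^{1/2}\|z\|\leq\epsilon\|z\|^2 .
$$
\end{proof}

\begin{lemma}\label{support}
For each non-zero positive $b\in D$ there is a non-zero positive $h\in A$
such that $h\preceq b$ in $D$.
\end{lemma}

\begin{proof}
Scale $b$ so that $\|E(b)\| = 4$, and choose a positive $b'$ in the span
of the monomials with $\|b-b'\|<1$. The map $x\mapsto v^nxv^{*n}$ is
isometric, commutes with $E$ and preserves Cuntz classes in $D$. Applying
it to $b$ and $b'$, we may assume by (\ref{push}) that
$$
b' = a+\sum_{k=1}^N(t_k+t_k^*),\qquad a\in A,\quad t_k\in Av^k .
$$
Here $a = E(b')$ is positive and $\|a\|>3$. Start with the right ideal
$(a-3)_+A$ and apply Lemma \ref{kish} to $t_1,\dots,t_N$ in turn. This
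gives a $z\in(a-3)_+A$ of norm one with $\|z^*t_kz\|\leq\frac1{2N}$ for
all $k$. Then
$$
z^*az\geq 3z^*z,\qquad \|z^*az-z^*bz\|<2 .
$$
Thus $h = (z^*az-2)_+$ is non-zero, and $h\preceq z^*bz\preceq b$ by
(\ref{cut}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b\in D$ be positive and non-zero. By Lemma \ref{support} there is a
non-zero positive contraction $h\in A$ with $h\preceq b$. By Lemma
\ref{spread} and compactness there are $m\geq 1$ and $\epsilon>0$ such
that
$$
\sum_{k=0}^{m-1}\tau(\beta^k(h))\geq(m+1)\epsilon,\qquad\tau\in T(A) .
$$
Take $g$ from b) of Proposition \ref{AH} and put
$G = \sum_{k=0}^{m-1}\beta^k(g)$. For $\tau\in T(A)$, each
$\tau\circ\beta^k$ is a positive trace of norm at most one, so
$\tau(\beta^k(g))\geq\tau(\beta^k(h))-\epsilon$. Hence
$\tau(G)\geq\epsilon$. By Lemma \ref{shrink} there is an $n$ such that
$\tau(p_n)<\tau(G/\|G\|)$ for all $\tau\in T(A)$. In particular
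$p_n\neq 1$, so the unit of $D$ is infinite. Moreover $p_n\preceq G$ by a)
of Proposition \ref{AH}, and in $D$ we obtain
$$
1\ \preceq\ p_n\ \preceq\ G\ \preceq\ \bigoplus_{k=0}^{m-1}v^kgv^{*k}
\ \preceq\ g^{\oplus m}\ \preceq\ h\ \preceq\ b .
$$
There is therefore a $z\in D$ for which $z^*bz$ is invertible. Then
$w = b^{1/2}z(z^*bz)^{-1/2}$ is an isometry, and $ww^*$ is an infinite
projection in $\overline{bDb}$.
\end{proof}

\end{document}
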